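\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\DHom}{DHom}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\res}{res}
\newcommand{\la}{\lambda}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\spe}[1]{\mathrm{S}_{#1}}
\newcommand{\tts}{\mathtt{S}}
\newcommand{\ttt}{\mathtt{T}}
\newcommand{\ttu}{\mathtt{U}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\lf}{_{\mathrm{L}}}
\newcommand{\rg}{_{\mathrm{R}}}
\newcommand{\cj}{\mathbin{\#}}
\newcommand{\cls}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{A short proof of generalised column removal\\ for graded Specht modules}
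\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\la$ and $\mu$ be multipartitions of $n$ with equally many nodes to the left of a vertical cut. Fayers and Speyer showed that the graded space of dominated homomorphisms between the Specht modules $\spe\la$ and $\spe\mu$ is the tensor product of the corresponding spaces for the two sides of the cut. We give a direct proof, valid for every field, quantum characteristic and multicharge. The main point is that the Garnir relations which cross the cut hold automatically, and this comes down to counting the entries in one rectangle of a tableau.
\end{abstract}

\section{Introduction}

By the isomorphism theorem of Brundan and Kleshchev \cite{bk}, the symmetric groups and the Ariki--Koike algebras can be studied through the graded algebras of Khovanov--Lauda \cite{kl} and Rouquier \cite{rouq}. Their Specht modules were graded in \cite{bkw}, and Kleshchev, Mathas and Ram \cite{kmr} described each one by a single generator and a list of relations. A homomorphism $\spe\la\to\spe\mu$ is therefore the same thing as a vector in $\spe\mu$ which satisfies the relations for $\la$.

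Column removal reduces the search for such vectors to smaller cases. It was established for symmetric groups by Fayers and Lyle \cite{fl}, and for Hecke algebras of type A by Lyle and Mathas \cite{lm}. Fayers and Speyer \cite{fs} introduced \emph{dominated} homomorphisms and obtained a graded version in every level: if a vertical line cuts $\la$ and $\mu$ into left and right parts with $|\la\lf|=|\mu\lf|$, then there is an explicit graded isomorphism
\[
\DHom(\spe{\la\lf},\spe{\mu\lf})\otimes\DHom(\spe{\la\rg},\spe{\mu\rg})\cong\DHom(\spe\la,\spe\mu).
\]
Bowman and Speyer \cite{bs} later proved an analogous factorisation for standard modules of diagrammatic Cherednik algebras. For dominated homomorphisms with arbitrary parameters, the only proof we know of is the original one.

The difficult step in that proof is to remove a column from the right-hand end. This is done by removing some rows and putting back shorter ones. Row removal is obtained from first-column removal by a duality theorem for dominated homomorphisms, which in turn uses row Specht modules, the sign twist, and a triangularity property of a bilinear form of Hu and Mathas \cite{hm}. The general case then follows by factoring through a third Specht module and an induction on tableaux.

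Here we prove the theorem without any of these steps. The relations for $\spe\la$ are those for $\spe{\la\lf}$, those for $\spe{\la\rg}$, and some Garnir relations crossing the cut. Imposing the first two families gives the tensor product, by linear algebra. We show that the third family imposes nothing further. Beyond the definitions, we quote only the standard basis theorem of \cite{kmr} and textbook facts about reduced words. The new ingredient is Proposition~\ref{last}; the ideas that we borrow from \cite{bkw,kmr,fs} are credited where they appear.

The paper is arranged as follows. Section~\ref{backsec} fixes notation and proves two elementary lemmas on Specht modules. In Section~\ref{domsec} we recall dominated homomorphisms and show that one particular Garnir relation is redundant. Section~\ref{crsec} deduces the column removal theorem, and Section~\ref{indsec} is an index of notation.

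\section{Background}\label{backsec}

Our conventions are those of \cite{fs}. We fix a field $\bbf$ and $e\in\{2,3,\dots\}\cup\{\infty\}$, and put $I=\mathbb Z/e\mathbb Z$, or $I=\mathbb Z$ if $e=\infty$.

\subsection{The symmetric group}\label{symsec}

Let $s_j=(j,j+1)\in\mathfrak S_n$, and write $\ell$ for the length function and $\cls$ for the Bruhat order. A \emph{word} $J=(j_1,\dots,j_d)$ represents the permutation $s_{j_1}\cdots s_{j_d}$. Let $P(J)$ be the set of permutations represented by the subwords (that is, subsequences) of $J$. A \emph{braid move} is a replacement $(j,j+1,j)\leftrightarrow(j+1,j,j+1)$, or $(j,k)\leftrightarrow(k,j)$ with $|j-k|>1$. The subwords of the two sides represent the same permutations, so braid moves preserve $P(J)$.

An \emph{inversion} of $w$ is a pair $j<k$ with $w(j)>w(k)$. We also set
\[
\rho_{a,b}(w)=\bigl|\{j>a \mid w(j)\le b\}\bigr|.
\]
The following facts are standard; see \cite[3.3.1, 2.2.2, 2.1.5, 3.1.3].
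\begin{enumerate}
\item[(S1)] Any two reduced words for $w$ are related by braid moves. A non-reduced word is related by braid moves to a word with two equal adjacent letters.
\item[(S2)] If $J$ is a reduced word for $w$, then $P(J)=\{x\mid x\cls w\}$.
\item[(S3)] If $x\cls w$, then $\rho_{a,b}(x)\le\rho_{a,b}(w)$ for all $a,b$.
\item[(S4)] If every inversion of $x$ is an inversion of $w$, then each reduced word for $x$ is a final segment of a reduced word for $w$.
\end{enumerate}

\subsection{Multipartitions and tableaux}\label{tabsec}

An \emph{$l$-multipartition} of $n$ is a tuple $\la=(\la^{(1)},\dots,\la^{(l)})$ of partitions of total size $|\la|=n$. Its diagram $[\la]$ consists of the \emph{nodes} $(r,c,m)$ with $1\le c\le\la^{(m)}_r$; this node lies in row $r$ and column $c$ of component $m$. Each component is drawn in the English convention, entirely below and to the left of the preceding one, and words such as `left' and `higher' refer to this picture. Given a \emph{multicharge} $\kappa\in I^l$, the \emph{residue} of a node is $\res(r,c,m)=\kappa_m+c-r\in I$.

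A \emph{$\la$-tableau} is a bijection $\ttt:[\la]\to\{1,\dots,n\}$, and its residue sequence $i(\ttt)\in I^n$ has $j$th term $\res\ttt^{-1}(j)$. We call $A=(r,c,m)$ a \emph{Garnir node} of $\la$ if $(r,c+1,m)\in[\la]$, and a \emph{descent} of $\ttt$ if moreover $\ttt(A)>\ttt(r,c+1,m)$. A tableau is \emph{column-strict} if its entries increase down columns, and \emph{standard} if in addition it has no descents. More generally, for a set $\cala$ of Garnir nodes, a tableau is \emph{$\cala$-standard} if it is column-strict and all its descents lie in $\cala$.

Filling the columns in turn from left to right gives a standard tableau $\ttt_\la$, and filling the rows in turn from top to bottom gives a standard tableau $\ttt^\la$. Define $w_\ttt\in\mathfrak S_n$ by $w_\ttt\ttt_\la=\ttt$. Thus $w_\ttt(1),\dots,w_\ttt(n)$ are the entries of $\ttt$, read down the columns from left to right.

\subsection{KLR algebras}\label{klrsec}

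For $a,b\in I$, let $Q_{a,b}(X,Y)$ be $0$ if $a=b$, and $(Y-X)^{\delta_{b,a-1}}(X-Y)^{\delta_{b,a+1}}$ otherwise. The \emph{KLR algebra} $\HH_n$ has one direct summand for each $\mathfrak S_n$-orbit in $I^n$. This summand is generated by $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $e(i)$, indexed by the orbit and summing to $1$. The $y_k$ commute with each other and with the $e(i)$, and the remaining relations are
\begin{gather*}
\psi_je(i)=e(s_ji)\psi_j,\qquad \psi_j\psi_k=\psi_k\psi_j\quad\text{if }|j-k|>1,\\
(y_k\psi_j-\psi_jy_{s_j(k)})e(i)=\delta_{i_j,i_{j+1}}(\delta_{k,j+1}-\delta_{k,j})e(i),\qquad
\psi_j^2e(i)=Q(y_j,y_{j+1})e(i),\\
(\psi_j\psi_{j+1}\psi_j-\psi_{j+1}\psi_j\psi_{j+1})e(i)=\delta_{i_j,i_{j+2}}\frac{Q(y_{j+2},y_{j+1})-Q(y_j,y_{j+1})}{y_j-y_{j+2}}\,e(i),
\end{gather*}
where $Q=Q_{i_j,i_{j+1}}$. The elements $e(i)$ and $y_k$ have degrees $0$ and $2$. The degree of $\psi_je(i)$ is $-2$ if $i_j=i_{j+1}$, and is the degree of the polynomial $Q$ otherwise. We put $\HH_0=\bbf$.

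All our modules satisfy $M=\bigoplus_ie(i)M$, and vectors in $e(i)M$ are said to have \emph{weight} $i$. Such a module carries commuting actions of $\HH_k$ and $\HH_{n-k}$. The first uses the first $k$ terms of each weight and the generators $y_1,\dots,y_k,\psi_1,\dots,\psi_{k-1}$. The second uses the last $n-k$ terms, and has all subscripts increased by $k$.

A \emph{monomial} is a product of generators $y_k$ and $\psi_j$, and its \emph{word} is the sequence of subscripts of its factors $\psi_j$. For a word $J=(j_1,\dots,j_d)$ we write $\psi_J=\psi_{j_1}\cdots\psi_{j_d}$. For each tableau $\ttt$, standard or not, we choose a reduced word $J$ for $w_\ttt$ and put $\psi_\ttt=\psi_J$.

\subsection{Specht modules}\label{spechtsec}

Let $A=(r,c,m)$ be a Garnir node of $\la$, and put $a=\ttt_\la(A)$ and $b=\ttt_\la(r,c+1,m)$. Let $w_A$ be the permutation with
\[
(w_A(a),\dots,w_A(b))=(a+r,\dots,b,\,a,\dots,a+r-1)
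\]
which fixes all other points. We need two features of the column \emph{Garnir element} $g_A$ of \cite[Definition~7.10]{kmr}.
\begin{enumerate}
\item[(G1)] For some reduced word $J_A$ for $w_A$, the element $g_A$ equals $\pm\psi_{J_A}$ plus a linear combination of elements $\psi_K$ with $K$ a proper subword of $J_A$. In particular, it involves only $\psi_a,\dots,\psi_{b-1}$.
\item[(G2)] This expression depends only on $e,r,a,b$, and adding a constant to $a$ and $b$ adds that constant to every subscript.
\end{enumerate}
Both are seen by expanding the defining formula $g_A=\sum_u\tau_u\psi_{\ttt_A}$. There $\tau_u$ is a product of factors $1\pm\psi_K$, one for each brick transposition in a reduced expression for $u$, and the longest term for the longest $u$ is $\pm\psi_{J_A}$. As in \cite{fs} we omit the idempotents in this formula, since $g_A$ is only applied to vectors of weight $i(\ttt_\la)$.

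The \emph{$\la$-relations} on a vector $z$ in an $\HH_n$-module are the following.
\begin{enumerate}
\item[(R1)] $z$ has weight $i(\ttt_\la)$, and is killed by every $y_k$ and by every $\psi_j$ for which $j$ and $j+1$ share a column of $\ttt_\la$.
\item[(R2)] $g_Az=0$ for each Garnir node $A$ of $\la$.
\end{enumerate}
The (column) \emph{Specht module} $\spe\la$ is generated by a vector $z_\la$ subject to the $\la$-relations. For standard $\ttt$ we write $v_\ttt=\psi_\ttt z_\la$; this vector has weight $i(\ttt)$.

\begin{thm}[{\cite[Corollary 7.20]{kmr}}]\label{basis}
The vectors $v_\ttt$, for $\ttt$ a standard $\la$-tableau, form a basis of $\spe\la$.
\end{thm}

The module $\spe\la$ is graded, and $\deg z_\la$ is the \emph{codegree} of $\ttt_\la$. This is computed by building $[\la]$ in the order given by $\ttt_\la$: each new node $A$ contributes the number of addable nodes of residue $\res A$ strictly above $A$, minus the number of such removable nodes. When $(r,c,m)$ has just been added, there is no removable node above it. The addable nodes above it are $(1,1,j)$ for $j<m$, together with $(1,c+1,m)$ if $r>1$. Hence
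\begin{equation}\label{degz}
\deg z_\la=\sum_{(r,c,m)\in[\la]}\Bigl(\epsilon_r+\bigl|\{j<m\mid\kappa_j=\res(r,c,m)\}\bigr|\Bigr),
\end{equation}
where $\epsilon_r$ is $1$ if $r=0$ in $I$, and $0$ otherwise.

Our first lemma is the usual straightening argument (compare \cite[\S4]{bkw}, \cite[\S5]{kmr} and \cite[\S2]{fs}), allowing for some Garnir relations to be missing.

\begin{lemma}\label{straight}
Let $\cala$ be a set of Garnir nodes of $\la$. Suppose $z$ satisfies \textup{(R1)}, and $g_Az=0$ for every Garnir node $A\notin\cala$.
\begin{enumerate}
\item[\textup{(1)}] If $h$ is a monomial with word $J$, then $hz$ is a linear combination of vectors $\psi_\ttu z$, where $\ttu$ is $\cala$-standard and $w_\ttu\in P(J)$. In particular, the vectors $\psi_\ttu z$ for $\cala$-standard $\ttu$ span $\HH_nz$.
\item[\textup{(2)}] If $J$ is a reduced word for $w_\ttt$, then $\psi_Jz-\psi_\ttt z$ is such a combination with every $w_\ttu\prec w_\ttt$.
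\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length $d$ of $J$. Let $L$ be the span of the vectors $h'z$, where $h'$ is a monomial whose word $J'$ is shorter than $J$ and has $P(J')\subseteq P(J)$. By induction, each element of $L$ is a combination of the required kind with every $\ell(w_\ttu)<d$.

Modulo $L$, the KLR relations allow us to move factors $y_k$ to the right (possibly changing $k$), to perform braid moves, and to replace $\psi_j^2$ with $0$. So by (S1) we have $hz\in L$ unless $h=\psi_J$ with $J$ a reduced word, say for $w_\ttt$. In that case $hz\equiv\psi_Kz\pmod L$ for every reduced word $K$ for $w_\ttt$. This proves (2), and proves (1) if $\ttt$ is $\cala$-standard.

If $\ttt$ is not column-strict, then $w_\ttt(j)>w_\ttt(j+1)$ for some $j,j+1$ sharing a column of $\ttt_\la$. We can then take $K$ to end in $j$, and $\psi_Kz=0$. Finally, suppose $\ttt$ is column-strict with a descent $A=(r,c,m)\notin\cala$. Every entry from $A$ downwards in its column exceeds every entry from $(r,c+1,m)$ upwards, so every inversion of $w_A$ is an inversion of $w_\ttt$. By (S4) we can take $K$ to end in $J_A$, and then (G1) and $g_Az=0$ give $\psi_Kz\in L$.
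\end{proof}

Let $f_\mu:\spe\mu\to\bbf$ be the linear map which takes the coefficient of $v_{\ttt^\mu}$. The next lemma also follows from \cite[Theorem 7.25]{kmr}, but a leading-term argument like that in \cite[\S3.2]{fs} is enough.

\begin{lemma}\label{detect}
The map $f_\mu$ does not vanish on any non-zero submodule $M$ of $\spe\mu$.
\end{lemma}

\begin{proof}
Choose $\ttt$ with $\ell(w_\ttt)$ maximal such that $v_\ttt$ occurs in some $u\in M$. If $\ttt\ne\ttt^\mu$, then some entry $j+1$ is strictly higher than $j$ in $\ttt$, and hence also strictly to its right. So $s_j\ttt$ is standard and $\ell(s_jw_\ttt)=\ell(w_\ttt)+1$. By Lemma~\ref{straight} with $\cala=\emptyset$, the vector $v_{s_j\ttt}$ occurs in $\psi_jv_\ttt$, but not in $\psi_jv_\tts$ for any $\tts\ne\ttt$ with $\ell(w_\tts)\le\ell(w_\ttt)$. It therefore occurs in $\psi_ju$, contradicting maximality. So $\ttt=\ttt^\mu$.
\end{proof}

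\section{Dominated homomorphisms}\label{domsec}

In this section $\la$ and $\mu$ are $l$-multipartitions of $n$, with a common multicharge.

\subsection{Dominated tableaux}\label{domtsec}

We recall the definitions from \cite[\S3]{fs}. A standard $\mu$-tableau is \emph{$\la$-dominated} if none of its entries lies further to the right than it does in $\ttt_\la$. Let $\Std_\la(\mu)$ be the set of these tableaux, and let $D(\la,\mu)$ be the span of $\{v_\ttt\mid\ttt\in\Std_\la(\mu)\}$.

Given a column of the picture, let $k$ and $k'$ be the numbers of nodes of $\la$ and of $\mu$ strictly to its left. A standard tableau $\ttt$ is $\la$-dominated if and only if, for every column, the entries $1,\dots,k$ of $\ttt$ lie strictly to its left; in other words,
\begin{equation}\label{domrho}
\rho_{k',k}(w_\ttt)=0.
\end{equation}
By (S3) this condition passes down the Bruhat order. So Lemma~\ref{straight}(2) shows that $D(\la,\mu)$ does not depend on the choice of reduced words.

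A homomorphism $\phi:\spe\la\to\spe\mu$ is \emph{dominated} if $\phi(z_\la)\in D(\la,\mu)$. Since $D(\la,\mu)$ is a graded subspace, these homomorphisms form a graded vector space $\DHom_{\HH_n}(\spe\la,\spe\mu)$. Evaluation at $z_\la$ is a linear bijection from this space to
\[
V(\la,\mu)=\{v\in D(\la,\mu)\mid v\text{ satisfies the $\la$-relations}\}.
\]

\subsection{The last Garnir relation}\label{lastsec}

The following result is the heart of our proof. The device of factorising $w_{\ttt^\mu}$ comes from \cite[\S3.3]{fs}.

\begin{propn}\label{last}
Suppose that $n$ occupies the same node $B=(r,c+1,1)$ in $\ttt_\la$ and in $\ttt_\mu$, where $c\ge1$, and let $A=(r,c,1)$. If $v\in D(\la,\mu)$ satisfies all the $\la$-relations other than $g_Av=0$, then it satisfies this relation too.
\end{propn}

\begin{proof}
We begin with a vanishing statement.

\begin{claim}
Let $\ttu$ be a column-strict $\la$-tableau with exactly one descent, at $A$. If $\tts$ is any $\la$-tableau with $w_\tts\cls w_\ttu$ and $i(\tts)=i(\ttu)$, then $f_\mu(\psi_\tts v)=0$.
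\end{claim}

Suppose not. Comparing weights gives $i(\ttu)=i(\ttt^\mu)$. Moreover $v_{\ttt^\mu}$ occurs in $\psi_\tts\psi_\ttt z_\mu$ for some $\ttt\in\Std_\la(\mu)$, so by Lemma~\ref{straight}(1) and (S2) we can write
\[
w_{\ttt^\mu}=xx'\qquad\text{with }x\cls w_\tts\cls w_\ttu\text{ and }x'\cls w_\ttt.
\]
In both $\la$ and $\mu$, the top $r$ rows form a rectangle with $N=r(c+1)$ nodes, and the columns of $A$ and $B$ are the last two columns. Let $k$ and $k'$ be the numbers of nodes of $\la$ and of $\mu$ strictly to the left of $A$.

In $\ttt^\mu$ the rectangle holds $1,\dots,N$, so there are $2r$ values $j>k'$ with $xx'(j)\le N$. Each of them has $x'(j)>k$, because $\rho_{k',k}(x')=0$ by \eqref{domrho} and (S3). Hence
\[
\rho_{k,N}(w_\ttu)\ge\rho_{k,N}(x)\ge2r.
\]
That is, at least $2r$ of the entries $1,\dots,N$ lie in the last two columns of $\ttu$. The last column has only $r$ nodes, so at least $r$ of these entries lie in the column of $A$. As $\ttu$ is column-strict, $\ttu(A)\le N$.

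On the other hand, $\ttu(A)$ is the largest entry in its row, since $A$ is the only descent. It is therefore the largest of the $N$ entries in the rectangle, and so $\ttu(A)\ge N$. Thus $\ttu(A)=N=\ttt^\mu(B)$, and $i(\ttu)=i(\ttt^\mu)$ gives $\res A=\res B$. But $\res B=\res A+1$. This contradiction proves the claim.

\medskip
Now define a linear map $F:\spe\la\to\bbf$ by $F(v_\tts)=f_\mu(\psi_\tts v)$ for standard $\tts$. Then
\begin{equation}\label{agree}
F(\psi_\ttu z_\la)=f_\mu(\psi_\ttu v)\qquad\text{for every $\{A\}$-standard $\ttu$.}
\end{equation}
Indeed, for standard $\ttu$ this is the definition. Otherwise both sides vanish by the claim, because Lemma~\ref{straight}(1) and a comparison of weights express $\psi_\ttu z_\la$ in terms of basis vectors $v_\tts$ with $w_\tts\cls w_\ttu$ and $i(\tts)=i(\ttu)$.

Apply Lemma~\ref{straight}(1) to $z=(z_\la,v)\in\spe\la\oplus\spe\mu$, with $\cala=\{A\}$. Together with \eqref{agree}, it shows that $F(u)=f_\mu(u')$ for all $(u,u')\in\HH_nz$. This submodule contains $g_Az=(0,g_Av)$, so $f_\mu$ vanishes on $\HH_ng_Av$. By Lemma~\ref{detect}, $g_Av=0$.
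\end{proof}

\begin{eg}
Take $\kappa=(0,-1)$, $\la=((2,1),\varnothing)$, $\mu=((2),(1))$ and $v=\psi_1z_\mu$. The Garnir element at $A=(1,1,1)$ is $\psi_1\psi_2$ for $\la$, but $\psi_2$ for $\mu$. The proposition asserts that $\psi_1\psi_2\psi_1z_\mu=0$, which can be confirmed here using the braid relation.
\end{eg}

\section{Column removal for homomorphisms}\label{crsec}

\subsection{Cutting multipartitions and relations}\label{cutsec}

Fix $\kappa\in I^l$, $1\le m\le l$ and $c\ge0$. Cutting an $l$-multipartition $\nu$ after column $c$ of component $m$ gives
\[
\nu\lf=(\nu^{(m)}_{\le c},\nu^{(m+1)},\dots,\nu^{(l)}),\qquad
\nu\rg=(\nu^{(1)},\dots,\nu^{(m-1)},\nu^{(m)}_{>c}),
\]
where $\nu^{(m)}_{\le c}$ is formed by the first $c$ columns of $\nu^{(m)}$ and $\nu^{(m)}_{>c}$ by the rest. For these we use the multicharges $(\kappa_m,\dots,\kappa_l)$ and $(\kappa_1,\dots,\kappa_{m-1},\kappa_m+c)$ respectively, so that every node keeps its residue.

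From now on $\la$ and $\mu$ are $l$-multipartitions of $n$ with $|\la\lf|=|\mu\lf|=n\lf$, and we write $\HH\lf=\HH_{n\lf}$ and $\HH\rg=\HH_{n-n\lf}$. By (G2), the $\la$-relations consist of
\begin{itemize}
\item the $\la\lf$-relations for the action of $\HH\lf$;
\item the $\la\rg$-relations for the action of $\HH\rg$;
\item the \emph{crossing relations} $g_Az=0$, for the Garnir nodes of the form $A=(r,c,m)$.
\end{itemize}
The same applies to $\mu$, so there is a homomorphism of $\HH\lf\otimes\HH\rg$-modules
\[
\iota:\spe{\mu\lf}\otimes\spe{\mu\rg}\longrightarrow\spe\mu,\qquad z_{\mu\lf}\otimes z_{\mu\rg}\longmapsto z_\mu.
\]

Given standard tableaux $\tts$ and $\ttt$ of shapes $\mu\lf$ and $\mu\rg$, let $\tts\cj\ttt$ be the standard $\mu$-tableau with $\tts$ on the left of the cut and $\ttt$, with $n\lf$ added to its entries, on the right. As in \cite[\S4.3]{fs}, we choose as its reduced word the word for $\tts$ followed by the shifted word for $\ttt$. Then
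\begin{equation}\label{iota}
\iota(v_\tts\otimes v_\ttt)=v_{\tts\cj\ttt},
\end{equation}
so $\iota$ is injective by Theorem~\ref{basis}. We abbreviate $D(\la\lf,\mu\lf)$ and $V(\la\lf,\mu\lf)$ to $D\lf$ and $V\lf$, and similarly on the right.

The next two proofs each start from an observation in \cite[\S4]{fs}: dominated tableaux split along the cut, and the right-hand factor commutes with the crossing Garnir elements.

\begin{lemma}\label{noncross}
A vector of $\spe\mu$ lies in $\iota(V\lf\otimes V\rg)$ if and only if it lies in $D(\la,\mu)$ and satisfies all the non-crossing $\la$-relations.
\end{lemma}

\begin{proof}
In a $\la$-dominated tableau the entries $1,\dots,n\lf$ lie to the left of the cut, so they fill that part of $[\mu]$. Domination can then be tested on each side separately. So $\Std_\la(\mu)$ consists of the tableaux $\tts\cj\ttt$ with $\tts\in\Std_{\la\lf}(\mu\lf)$ and $\ttt\in\Std_{\la\rg}(\mu\rg)$, and $D(\la,\mu)=\iota(D\lf\otimes D\rg)$.

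As $\iota$ is an injective homomorphism, we may test the non-crossing relations in $D\lf\otimes D\rg$. The $\la\lf$-relations are linear conditions on the first factor, and define the subspace $V\lf\otimes D\rg$. Likewise the $\la\rg$-relations define $D\lf\otimes V\rg$. These subspaces intersect in $V\lf\otimes V\rg$.
\end{proof}

\begin{lemma}\label{cross}
Every vector in $\iota(V\lf\otimes V\rg)$ satisfies the crossing $\la$-relations.
\end{lemma}

\begin{proof}
Let $q$ be the length of column $c+1$ of $\la^{(m)}$. We may assume that $c,q\ge1$ and $V\rg\ne0$. It suffices to treat a vector $\iota(hz_{\mu\lf}\otimes h'z_{\mu\rg})$ with $hz_{\mu\lf}\in V\lf$, where $h$ and $h'$ are linear combinations of the $\psi_\tts$ for $\tts\in\Std_{\la\lf}(\mu\lf)$ and of the $\psi_\ttt$ for $\ttt\in\Std_{\la\rg}(\mu\rg)$ respectively.

Each $\ttt\in\Std_{\la\rg}(\mu\rg)$ has $1,\dots,q$ at the top of the first column of component $m$. Hence $(q,c+1,m)\in[\mu]$, and $w_\ttt$ fixes $1,\dots,q$. So $h'$ acts on $\spe\mu$ through generators $\psi_j$ with $j>n\lf+q$. The crossing Garnir elements involve only $\psi_j$ with $j<n\lf+q$, so they commute with this action. It is therefore enough to show that they kill $hz_\mu$.

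For $0\le r\le q$, form multipartitions $\la[r]$ and $\mu[r]$ by adding the nodes $(1,c+1,1),\dots,(r,c+1,1)$ to $\la\lf$ and $\mu\lf$. Writing $n\lf+1,\dots,n\lf+r$ in these nodes turns a $\la\lf$-dominated tableau into a $\la[r]$-dominated tableau with the same permutation, so $hz_{\mu[r]}\in D(\la[r],\mu[r])$. We show by induction on $r$ that $hz_{\mu[r]}$ satisfies the $\la[r]$-relations. For $r=0$ this is our assumption on $h$.

Let $r\ge1$. By (G2), $z_{\mu[r]}$ satisfies the $\mu[r-1]$-relations, so $z_{\mu[r-1]}\mapsto z_{\mu[r]}$ defines an $\HH_{n\lf+r-1}$-homomorphism. By induction, then, $hz_{\mu[r]}$ satisfies the $\la[r-1]$-relations. The additional relations in (R1) concern the last term of the weight, the element $y_{n\lf+r}$ and (if $r\ge2$) the element $\psi_{n\lf+r-1}$. They hold for $z_{\mu[r]}$, and hence for $hz_{\mu[r]}$, since $h$ involves only $\psi_j$ with $j<n\lf$. All that remains is the Garnir relation at $(r,c,1)$, and this holds by Proposition~\ref{last}.

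In the same way, $z_{\mu[q]}\mapsto z_\mu$ defines an $\HH_{n\lf+q}$-homomorphism. So $hz_\mu$ satisfies the $\la[q]$-relations, and these include all the crossing relations.
\end{proof}

\subsection{Generalised column removal}\label{gcrsec}

We now have the main theorem of \cite{fs}.

\begin{thm}[Fayers--Speyer]\label{gcr}
Let $\la$ and $\mu$ be $l$-multipartitions of $n$, cut after column $c$ of component $m$, and suppose $|\la\lf|=|\mu\lf|$.
\begin{enumerate}
\item[\textup{(1)}] Let $\phi\lf:\spe{\la\lf}\to\spe{\mu\lf}$ and $\phi\rg:\spe{\la\rg}\to\spe{\mu\rg}$ be dominated homomorphisms, with $\phi\lf(z_{\la\lf})=\sum_\tts a_\tts v_\tts$ and $\phi\rg(z_{\la\rg})=\sum_\ttt b_\ttt v_\ttt$. Then there is a dominated homomorphism
\[
\phi\lf\cj\phi\rg:\spe\la\longrightarrow\spe\mu,\qquad z_\la\longmapsto\sum_{\tts,\ttt}a_\tts b_\ttt v_{\tts\cj\ttt}.
\]
\item[\textup{(2)}] Sending $\phi\lf\otimes\phi\rg$ to $\phi\lf\cj\phi\rg$ gives an isomorphism of graded vector spaces
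\[
\DHom_{\HH\lf}(\spe{\la\lf},\spe{\mu\lf})\otimes\DHom_{\HH\rg}(\spe{\la\rg},\spe{\mu\rg})\cong\DHom_{\HH_n}(\spe\la,\spe\mu).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{noncross} and~\ref{cross}, the injection $\iota$ maps $V\lf\otimes V\rg$ onto $V(\la,\mu)$. In view of \eqref{iota}, this proves everything except that degrees are preserved.

For $\nu\in\{\la,\mu\}$, formula \eqref{degz} gives
\[
\deg z_\nu=\deg z_{\nu\lf}+\deg z_{\nu\rg}+t(\nu),
\]
where $t(\nu)$ counts the pairs $(A,j)$ with $A\in[\nu\lf]$, $j<m$ and $\res A=\kappa_j$. So $\iota$ has degree $t(\mu)$, and for homogeneous $\phi\lf$ and $\phi\rg$ the map $\phi\lf\cj\phi\rg$ has degree $\deg\phi\lf+\deg\phi\rg+t(\mu)-t(\la)$. We may assume $V\lf\ne0$, in which case $i(\ttt_{\la\lf})$ is a weight of $\spe{\mu\lf}$. Then $\la\lf$ and $\mu\lf$ have the same multiset of residues, so $t(\la)=t(\mu)$.
\end{proof}

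\section{Index of notation}\label{indsec}

The last column gives the subsection containing the definition.

\medskip\noindent
\begin{tabular}{@{}p{3.1cm}p{10.6cm}l@{}}
$P(J)$ & the permutations represented by subwords of $J$ & \ref{symsec}\\
$\rho_{a,b}(w)$ & the number of $j>a$ with $w(j)\le b$ & \ref{symsec}\\
$\ttt_\la$, $\ttt^\la$ & the $\la$-tableaux filled by columns and by rows & \ref{tabsec}\\
$w_\ttt$, $i(\ttt)$ & the permutation and residue sequence of $\ttt$ & \ref{tabsec}\\
$\psi_J$, $\psi_\ttt$ & products of the $\psi_j$ along a word & \ref{klrsec}\\
$g_A$ & the Garnir element at $A$ & \ref{spechtsec}\\
$z_\la$, $v_\ttt$ & the generator and standard basis vectors of $\spe\la$ & \ref{spechtsec}\\
$f_\mu$ & the coefficient of $v_{\ttt^\mu}$ & \ref{spechtsec}\\
$D(\la,\mu)$ & the span of the $v_\ttt$ for $\la$-dominated $\mu$-tableaux $\ttt$ & \ref{domtsec}\\
$V(\la,\mu)$ & the vectors in $D(\la,\mu)$ satisfying the $\la$-relations & \ref{domtsec}\\
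$\nu\lf$, $\nu\rg$ & the parts of $\nu$ on either side of the cut & \ref{cutsec}\\
$\iota$ & the embedding $v_\tts\otimes v_\ttt\mapsto v_{\tts\cj\ttt}$ & \ref{cutsec}
\end{tabular}

\end{document}
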